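\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\zb}{\bar z}
\newcommand{\db}{\bar\partial}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Surfaces in 4D spaces and their DS deformations:\\
an elementary proof for all flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Konopelchenko's theorem on Weierstrass representations of surfaces in
$\R^4$, $\R^{2,2}$, $\R^{3,1}$ and on their Davey--Stewartson deformations
is given a short self-contained proof. The metric and the mean curvature are
two $2\times2$ determinants. Invariance of the Willmore functional under all
flows is obtained by applying two compatibility conditions to the potentials
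and adding the results.
\end{abstract}

\section{Introduction}

The classical Weierstrass formulae build a minimal surface out of two
holomorphic functions. If the Cauchy--Riemann equations are replaced by the
Dirac system
\begin{equation}\label{dirac}
\psi_z=p\vp,\qquad \vp_{\zb}=q\psi
\end{equation}
with $q=-p$ real, one obtains arbitrary surfaces in $\R^3$, and soliton
equations for $p$ become deformations of surfaces \cite{K96}.

In \cite{K} Konopelchenko carried this over to four dimensions (see also
\cite{KL}). His theorem has two parts. First, pairs of solutions of systems
of the type (\ref{dirac}) give conformal immersions into $\R^4$, $\R^{2,2}$
and $\R^{3,1}$, whose Willmore functional is $W=-4\int pq\,dx\,dy$. Second,
the Davey--Stewartson II (DSII) hierarchy deforms these immersions and leaves
$W$ unchanged.

The first part is proved in \cite{K} in components, and a matrix form of the
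formulae is recorded afterwards. For $\R^4$ there are short quaternionic
treatments by Pedit and Pinkall \cite{PP} and by H\'elein \cite{H}; spinorial
ones are given in \cite{BLR,B}. That all surfaces are obtained is supported
in \cite{K} by a count of functions. Taimanov \cite{T} proved it for $\R^4$.

The second part is the deeper one. In \cite{K} the higher flows, their real
reductions and the conservation of $\int pq\,dx\,dy$ are all quoted from
soliton theory. Taimanov \cite{T} verified the conservation for the second
and third flows in $\R^4$ from their explicit form, and also showed that
these two flows keep tori closed. A M\"obius invariant approach to the low
order flows is due to Burstall, Pedit and Pinkall \cite{BPP}. Treatments of
the whole hierarchy use pseudodifferential operators and tau functions
\cite{ANP,DS}, or the Sato--Segal--Wilson construction and spectral curves
\cite{M}.

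Here we prove both parts, in all three signatures and for flows of every
order, without using any result of soliton theory. The main observation is
that the flows need not be known in order to see that $W$ is conserved.
If \emph{any} system $\psi_t=A\psi+B\vp$, $\vp_t=C\psi+D\vp$ is compatible
with (\ref{dirac}), then two of the compatibility conditions add up to
\[
(pq)_t=\bigl(B(q)\bigr)_z+\bigl(C(p)\bigr)_{\zb}.
\]
The other two conditions decouple, so the flows and their reductions come
from a single scalar operator. Apart from elementary calculus we use the
solvability of $g_{\zb}=f$.

Several ingredients are borrowed. Section 2 starts from the matrix formula
of \cite{K}, and the determinant plays the part of the quaternionic norm.
The gauge fixing in Proposition 3 is the idea of \cite{T}. The form
(\ref{flow}) of the flows is familiar in KP theory, where the potentials are
an eigenfunction and an adjoint eigenfunction \cite{ANP}, and the
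conservation law is a relative of Oevel's squared eigenfunction potential
\cite{O}. Lemma 1 is the formal Baker--Akhiezer argument \cite{Kr}. The
simplification consists in reading everything off the compatibility
conditions directly.

\section{Weierstrass representations in three signatures}

All functions are smooth on a simply connected domain $\Omega\subset\C$ with
coordinate $z=x+iy$. The spaces $\R^4$, $\R^{2,2}$, $\R^{3,1}$ have
signatures $(++++)$, $(++--)$, $(+++-)$. For an immersion $X$ with the metric
$\lambda\,dz\,d\zb$ we have $\vec H=2X_{z\zb}/\lambda$ and
$W=\int\vec H^2\,dS$, where $dS=\lambda\,dx\,dy$. In $\R^{2,2}$ the factor
$\lambda$ may be negative, and $dS$ then carries its sign, as in \cite{K}.

Put $\ve=-1$, $Z=X^3+iX^4$ for $\R^4$ and $\ve=1$, $Z=X^4+iX^3$ for
$\R^{2,2}$. In all three spaces put $Y=X^1+iX^2$.

\begin{proposition}
Let $p$ be a complex function, $q=\ve\bar p$, and
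\begin{equation}\label{sys1}
\psi_{1z}=p\vp_1,\quad \vp_{1\zb}=\ve\bar p\psi_1,\qquad
\psi_{2z}=\bar p\vp_2,\quad \vp_{2\zb}=\ve p\psi_2 .
\end{equation}
Then the integrals
\begin{equation}\label{w1}
Y=\int(\ve\vp_1\vp_2\,dz+\psi_1\psi_2\,d\zb),\qquad
Z=\int(\bar\psi_2\vp_1\,dz+\psi_1\bar\vp_2\,d\zb)
\end{equation}
are independent of the path. Wherever
$\lambda=(|\psi_1|^2-\ve|\vp_1|^2)(|\psi_2|^2-\ve|\vp_2|^2)$ is nonzero,
they give a conformal immersion into $\R^4$ or $\R^{2,2}$, respectively, with
\begin{equation}\label{geom}
\begin{gathered}
ds^2=\lambda\,dz\,d\zb,\qquad
K=-\frac2\lambda\bigl(\log|\lambda|\bigr)_{z\zb},\\
\vec H^2=-\frac{4pq}{\lambda},\qquad W=-4\int pq\,dx\,dy .
\end{gathered}
\end{equation}
\end{proposition}

\begin{proposition}
Let $p,q$ be real functions and let $(\psi_1,\vp_1)$, $(\psi_2,\vp_2)$ solve
(\ref{dirac}). Then the integrals
\begin{equation}\label{w2}
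\begin{aligned}
Y&=\int(\bar\psi_2\vp_1\,dz+\psi_1\bar\vp_2\,d\zb),\\
X^4+X^3&=\int(\bar\psi_1\vp_1\,dz+\psi_1\bar\vp_1\,d\zb),\\
X^4-X^3&=\int(\bar\psi_2\vp_2\,dz+\psi_2\bar\vp_2\,d\zb)
\end{aligned}
\end{equation}
are independent of the path. Wherever $\lambda=|\psi_1\vp_2-\psi_2\vp_1|^2$
is nonzero, they give a conformal immersion into $\R^{3,1}$ for which
(\ref{geom}) holds.
\end{proposition}

We prove the two statements together. For Proposition 1 set
\begin{equation}\label{m1}
X=\begin{pmatrix}Z&\bar Y\\ Y&\ve\bar Z\end{pmatrix},\qquad
\Phi_\alpha=\begin{pmatrix}\psi_\alpha&\ve\bar\vp_\alpha\\
\vp_\alpha&\bar\psi_\alpha\end{pmatrix}\quad(\alpha=1,2),
\end{equation}
and for Proposition 2 set
\begin{equation}\label{m2}
X=\begin{pmatrix}X^4+X^3&\bar Y\\ Y&X^4-X^3\end{pmatrix},\qquad
\Phi_1=\Phi_2=\begin{pmatrix}\psi_1&\psi_2\\ \vp_1&\vp_2\end{pmatrix}.
\end{equation}
In each case the quadratic form of the ambient space is $-\det X$, and
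$\lambda=\det\Phi_2^\dagger\det\Phi_1$, where $\dagger$ is the Hermitian
conjugate. Let $r_\alpha$ and $s_\alpha$ be the upper and lower rows of
$\Phi_\alpha$. The Dirac systems and the formulae (\ref{w1}), (\ref{w2})
become
\begin{gather}
r_{1z}=ps_1,\quad s_{1\zb}=qr_1,\qquad
r_{2z}=\bar ps_2,\quad s_{2\zb}=\bar qr_2,\label{rows}\\
dX=r_2^\dagger s_1\,dz+s_2^\dagger r_1\,d\zb
=\Phi_2^\dagger\begin{pmatrix}0&dz\\ d\zb&0\end{pmatrix}\Phi_1 .\label{dX}
\end{gather}
By (\ref{rows}), both $(r_2^\dagger s_1)_{\zb}$ and $(s_2^\dagger r_1)_z$
equal $q\,r_2^\dagger r_1+p\,s_2^\dagger s_1$. So the form (\ref{dX}) is
closed and
\begin{equation}\label{lap}
X_{z\zb}=\Phi_2^\dagger\begin{pmatrix}q&0\\0&p\end{pmatrix}\Phi_1 .
\end{equation}
The determinant of (\ref{dX}) gives $ds^2=\lambda\,dz\,d\zb$. The determinant
of (\ref{lap}) gives $\langle X_{z\zb},X_{z\zb}\rangle=-\lambda pq$, hence
$\vec H^2$ and $W$. The expression for $K$ holds for any metric
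$\lambda\,dz\,d\zb$. This proves Propositions 1 and 2.

\begin{corollary}
$\vec H^2$ equals a constant $h$ exactly when $4pq=-h\lambda$. In $\R^4$ this
means $p=\frac12e^{i\theta}\sqrt{h\lambda}$ with real $\theta$.
\end{corollary}

The same notation gives the converse.

\begin{proposition}
Every immersion of $\Omega$ into $\R^4$, $\R^{2,2}$ or $\R^{3,1}$ with a
metric $\lambda\,dz\,d\zb$, $\lambda\ne0$, is given by Proposition 1 or 2.
\end{proposition}

Indeed, $X_z\neq0$ and $\det X_z=0$, so $X_z$ has rank one. Line bundles over
$\Omega$ are trivial, so $X_z=r_2^\dagger s_1$ with smooth rows $r_2,s_1$.
These two rows determine $\Phi_1,\Phi_2$ of the shape (\ref{m1}) or
(\ref{m2}). Both sides of (\ref{dX}) are then real 1-forms with values in the
ambient space, and their $dz$-parts agree. So (\ref{dX}) holds, and its
determinant shows that $\Phi_1,\Phi_2$ are invertible. We may therefore write
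$s_{1\zb}=qr_1+vs_1$. Replacing $(s_1,r_2)$ by $(e^{-g}s_1,e^{\bar g}r_2)$,
where $g_{\zb}=v$, only rescales $r_1$ and makes $v=0$.

In the case (\ref{m1}), the conjugate of $s_{1\zb}=qr_1$ is $r_{1z}=ps_1$
with $p=\ve\bar q$. The equality $(X_z)_{\zb}=(X_{\zb})_z$ now reads
\[
(r_{2z}-\bar ps_2)^\dagger s_1=(s_{2\zb}-\bar qr_2)^\dagger r_1 .
\]
Since $r_1,s_1$ are independent, both brackets vanish, and (\ref{rows})
holds. In the case (\ref{m2}), write $r_{1z}=ps_1+ur_1$. Then
$X_{z\zb}=\Phi_1^\dagger
\left(\begin{smallmatrix}q&\bar u\\0&\bar p\end{smallmatrix}\right)\Phi_1$.
This matrix is Hermitian, so $u=0$ and $p,q$ are real. Proposition 3 is
proved.

\section{Deformations by the DSII hierarchy}

We consider three classes of potentials:
\begin{itemize}
\item[(L)] arbitrary smooth $p,q$ on $\Omega$;
\item[(S)] Schwartz functions on $\C$;
\item[(P)] functions on $\C$ that are periodic with respect to a lattice.
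\end{itemize}
The coefficients of our operators are smooth. In case (S) they are bounded
together with all derivatives, and in case (P) they are periodic. No growth
or periodicity is required of $\psi,\vp$. The integral $W$ is taken over $\C$
in case (S) and over a period cell in case (P). Dependence on $t$ is smooth,
in the Schwartz topology for potentials of class (S).

Write $\partial=\partial_z$, $\db=\partial_{\zb}$. In a product of operators
a function acts by multiplication. Thus $Dq$ is an operator, while $D(q)$ is
the value of $D$ on $q$. A subscript on an operator differentiates its
coefficients. The star is the formal adjoint without complex conjugation:
$(f\partial^j)^*=(-\partial)^jf$, and likewise for $\db$. A differential
operator $P$ in $\partial$ can be written in exactly one way as
$P'\partial+f$, and then $f=P(1)$. By taking adjoints, it can also be written
in exactly one way as $\partial P''+g$, and then $g=P^*(1)$.

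Let us supplement (\ref{dirac}) with a linear evolution
\begin{equation}\label{evol}
\psi_t=A\psi+B\vp,\qquad \vp_t=C\psi+D\vp .
\end{equation}
Since (\ref{dirac}) eliminates $\psi_z$ and $\vp_{\zb}$, we take $A,C$ to be
differential operators in $\db$ and $B,D$ to be differential operators in
$\partial$. The two systems are \emph{compatible} if, after this
elimination, $(\psi_t)_z=(p\vp)_t$ and $(\vp_t)_{\zb}=(q\psi)_t$ hold
identically in the remaining quantities $\db^j\psi$, $\partial^j\vp$. The
$n$-th flow of the DSII hierarchy is the compatibility condition for $A$ and
$D$ of order $n$ with constant leading coefficients \cite{K}.

Define operators $E$ and $G$ by
\begin{equation}\label{EG}
Dq=E\partial+D(q),\qquad Ap=G\db+A(p).
\end{equation}
By (\ref{dirac}), $D(q\psi)=E(p\vp)+D(q)\psi$ and
$A(p\vp)=G(q\psi)+A(p)\vp$. Hence
\begin{align*}
(\psi_t)_z-(p\vp)_t
 &=\bigl[\partial B-pD+A(p)-p_t\bigr]\vp+\bigl[A_z+Gq-pC\bigr]\psi,\\
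(\vp_t)_{\zb}-(q\psi)_t
 &=\bigl[\db C-qA+D(q)-q_t\bigr]\psi+\bigl[D_{\zb}+Ep-qB\bigr]\vp .
\end{align*}
Here the operators acting on $\vp$ contain only $\partial$, and those acting
on $\psi$ contain only $\db$. So compatibility is equivalent to four operator
identities:
\begin{align}
p_t&=\partial B-pD+A(p), & q_t&=\db C-qA+D(q),\label{c1}\\
D_{\zb}&=qB-Ep, & A_z&=pC-Gq.\label{c2}
\end{align}

\medskip\noindent\emph{The conservation law.}
Apply the first identity of (\ref{c1}) to the function $q$, apply the second
to $p$, and add. The terms $pD(q)$ and $qA(p)$ cancel, leaving
\begin{equation}\label{law}
(pq)_t=\bigl(B(q)\bigr)_z+\bigl(C(p)\bigr)_{\zb}.
\end{equation}
This holds for every compatible system, whatever its order and whatever
integration constants enter its coefficients.

\medskip\noindent\emph{The flows.}
By uniqueness of division, (\ref{c1}) says precisely that $B$ and $C$ are the
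quotients in
\begin{equation}\label{BC}
pD=\partial B+D^*(p),\qquad qA=\db C+A^*(q),
\end{equation}
and that
\begin{equation}\label{flow}
p_t=A(p)-D^*(p),\qquad q_t=D(q)-A^*(q).
\end{equation}
Thus $D$ determines $B$ and $E$, and the first equation of (\ref{c2}) is a
condition on $D$ alone. Similarly the second is a condition on $A$ alone.
Call $D$, or $A$, \emph{admissible for} $(p,q)$ if it satisfies its
condition. Any admissible $A$ and $D$ give a compatible system with the flow
(\ref{flow}).

\begin{lemma}
In each of the classes (L), (S), (P) and for each $n\ge1$ there is an
admissible operator $D=\partial^n+\cdots$.
\end{lemma}

To see this, let $k$ be a formal parameter. Let $e$ be a formal exponential
with $e_z=ke$ and $e_{\zb}=\bigl(\sum_{j\ge1}c_jk^{-j}\bigr)e$, where the
$c_j$ are constants. The series
\[
\psi=e\sum_{j\ge1}a_jk^{-j},\qquad
\vp=e\Bigl(1+\sum_{j\ge1}b_jk^{-j}\Bigr)
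\]
solve (\ref{dirac}) if $a_1=p$ and, for $j\ge1$,
\[
(b_j)_{\zb}+c_j=qa_j-\sum_{i=1}^{j-1}c_ib_{j-i},\qquad
a_{j+1}=pb_j-(a_j)_z .
\]
This recursion can always be continued. In case (L) take $c_j=0$. In case (S)
take $c_j=0$ and let $b_j$ be the Cauchy transform of the Schwartz function
$qa_j$; it is bounded with all derivatives. In case (P) let $c_j$ be the mean
value of the right-hand side and find $b_j$ by Fourier series.

Write $O(k^m)$ for $e$ times a series with no power of $k$ above $k^m$. The
operator $\partial$ raises the top power by exactly one, and $\db$ does not
raise it. Since $\partial^m\vp=e(k^m+\cdots)$, we can choose the coefficients
of $D=\partial^n+\cdots$ one after another so that
\[
\delta:=D\vp-k^n\vp=O(k^{-1}).
\]
Put $\eta=B\vp-k^n\psi$ and $N=D_{\zb}+Ep-qB$. From (\ref{BC}), (\ref{EG})
and (\ref{dirac}) we get
\[
\eta_z=p\delta-D^*(p)\vp,\qquad
\delta_{\zb}=N\vp+q\eta+D(q)\psi .
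\]
The first equation gives $\eta=O(k^{-1})$, and then the second gives
$N\vp=O(k^{-1})$. But a nonzero differential operator of order $m\ge0$ in
$\partial$ sends $\vp$ to a series with top power $k^m$. So $N=0$, which
proves the lemma.

\medskip\noindent\emph{The reductions.}
Admissibility is a linear condition, and it has three symmetries.
\begin{itemize}
\item[(i)] It is unchanged when $(p,q)$ is replaced by $(-p,-q)$.
\item[(ii)] If $D$ is admissible for $(p,q)$, then $A=\bar D$ is admissible
for $(\bar q,\bar p)$. Here the bar conjugates the coefficients and turns
$\partial$ into $\db$.
\item[(iii)] If $D$, or $A$, is admissible for $(p,q)$, then its adjoint is
admissible for $(q,p)$.
\end{itemize}
Property (i) is clear, and (ii) is the complex conjugate of (\ref{c2}). For
(iii), the adjoints of (\ref{EG}) and (\ref{BC}) show that passing from
$(D,p,q)$ to $(D^*,q,p)$ turns $(B,E)$ into $(-E^*,-B^*)$. The condition on
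$D^*$ is therefore $D^*_{\zb}=B^*q-pE^*$, which is the adjoint of the
condition on $D$. The argument for $A$ is the same.

Now let $D=\kappa\partial^n+\cdots$ be a constant multiple of the operator of
Lemma 1.

For $\R^4$ and $\R^{2,2}$ we have $(\bar q,\bar p)=(\ve p,\ve q)$. By (i) and
(ii), $A=\bar D$ is admissible for $(p,q)$. Evolve $(\psi_1,\vp_1)$ with
$(A,D)$. The two equations (\ref{flow}) are then conjugate to each other, up
to the factor $\ve$, and reduce to the single equation
\begin{equation}\label{red1}
p_t=\bar D(p)-D^*(p).
\end{equation}
The pair $(\psi_2,\vp_2)$ has the potentials $(\bar p,\ve p)=(\ve q,\ve p)$.
Evolve it with $(-A^*,-D^*)$, which are admissible by (i) and (iii). This
substitution only interchanges the two equations (\ref{flow}), so it leads to
(\ref{red1}) again. The normalization of \cite{K} is $\kappa=1$ for odd $n$
and $\kappa=-i$ for even $n$.

For $\R^{3,1}$ the potentials are real, so $A=-\bar D^*$ is admissible for
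$(p,q)$ by (iii) and (ii). Evolve both pairs $(\psi_\alpha,\vp_\alpha)$ with
$(A,D)$. Then (\ref{flow}) becomes the real system
\begin{equation}\label{red2}
p_t=-2\re D^*(p),\qquad q_t=2\re D(q).
\end{equation}
The choice $\kappa=(-1)^{n+1}$ gives $A=\db^n+\cdots$.

As in \cite{K}, a \emph{DSII deformation} is a smooth family of data of
Proposition 1 or 2 that obeys these evolution equations. Solvability of the
Cauchy problem is not part of the theorem of \cite{K}, and we do not address
it. We can now state the second part of that theorem.

\begin{proposition}
In each of the spaces $\R^4$, $\R^{2,2}$, $\R^{3,1}$ and for every $n\geq1$,
the $n$-th DSII flow acts on Weierstrass data of the classes (L), (S), (P).
That is, the evolutions of the two pairs $(\psi_\alpha,\vp_\alpha)$ are
compatible with their Dirac systems, induce the same equation on the
potentials, and respect the reality conditions. Every DSII deformation gives
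a family of surfaces, conformally immersed where $\lambda\neq0$, along which
\[
(\lambda\vec H^2)_t=-4\bigl(B(q)\bigr)_z-4\bigl(C(p)\bigr)_{\zb}.
\]
In the classes (S) and (P) the Willmore functional is invariant: $W_t=0$.
\end{proposition}

Indeed, the flows (\ref{red1}) and (\ref{red2}) have just been constructed.
At each time Proposition 1 or 2 gives a surface with $\lambda\vec H^2=-4pq$,
so the displayed identity is (\ref{law}). The functions $B(q)$ and $C(p)$ are
Schwartz in case (S) and periodic in case (P). Their derivatives therefore
integrate to zero, and the proof is complete.

Finally, let us recover the first nonlinear flow. For $D=\partial^2+w$ one
finds $B=p\partial-p_z$ and $E=q\partial+2q_z$, so admissibility means
$w_{\zb}=-2(pq)_z$. Multiplying $D$ by $\kappa=-i$ turns (\ref{red1}) into the
DSII equation
\[
p_t=i\bigl(p_{zz}+p_{\zb\zb}+(w+\bar w)p\bigr),\qquad
w_{\zb}=-2\ve\,(|p|^2)_z .
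\]
For $D=\partial^3+v\partial+w$ the conditions are $v_{\zb}=-3(pq)_z$ and
$w_{\zb}=-3(pq_z)_z$. This gives the third flow of \cite{K}, in whose printed
form the signs of the nonlinear terms should be reversed.

\end{document}
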